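\documentclass[11pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vo}{vol}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\val}{val}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\K{\mathbb{K}}
\def\CP{\mathbb{CP}}
\def\V{\mathcal{V}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\d{\partial}
\def\e{\epsilon}
\def\w{\omega}
\def\z{\zeta}
\def\CH{\widetilde{Ham}}

\begin{document}
\title{Quasi-states, singular reduction, and the Poisson bracket inequality}
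\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borman proved that stable quasi-morphisms, and symplectic quasi-states satisfying the Poisson bracket inequality, descend to the reduction of a superheavy regular level of a free Hamiltonian torus action. We extend this to arbitrary smooth reductions, with no group action, and to arbitrary singular reductions by compact Lie groups. We also weaken superheaviness to positivity of the quasi-measure. We then show that the remaining hypothesis cannot be removed: there is a symplectic quasi-state on a closed $10$-manifold that does not descend along a superheavy regular level of a free Hamiltonian torus action.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{An overview and statement of results}

In dimensions above two, the known non-linear symplectic quasi-states originate in Floer theory, through the construction of Entov and Polterovich \cite{EP03,EP06} and its extensions \cite{Ush11,FOOO19}. Borman \cite{Bor12,Bor13} found that they can be passed to symplectic reductions with no further Floer theory. His reduction theorem \cite[Theorem 1.1]{Bor13} has three hypotheses: one reduces at a regular level of a free torus action, this level is superheavy, and the quasi-state satisfies the Poisson bracket inequality. Here we remove the first hypothesis, weaken the second, and show that the theorem is false without the third.

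Let $(W^{2n},\w)$ be a closed symplectic manifold. A \emph{symplectic quasi-state} is a monotone functional $\z:C^\infty(W)\to\R$ with $\z(1)=1$ that is linear on Poisson commutative subspaces. It satisfies the \emph{PB-inequality} with constant $C$ if
\[
\abs{\z(H+K)-\z(H)-\z(K)}\le C\sqrt{\norm{\{H,K\}}}
\]
for all $H,K$. It has the \emph{vanishing property} if $\z(H)=0$ whenever $\supp H$ is stably displaceable, that is, whenever $\supp H\times S^1$ is displaceable in $W\times T^*S^1$. The \emph{quasi-measure} of a closed set $X$ is
\[
\tau(X)=\inf\{\z(H)\mid H\ge \mathbf 1_X\}\in[0,1].
\]
The set $X$ is \emph{superheavy} if $\min_XH\le\z(H)\le\max_XH$ for all $H$, which is equivalent to $\tau(X)=1$.

For a homogeneous quasi-morphism $\mu:\CH(W)\to\R$ and a time-dependent Hamiltonian $H$, put
\[
\z_\mu(H)=\frac{1}{\vo(W)}\left(\int_0^1\!\!\int_WH_t\,\w^n\,dt-\mu(\phi_H)\right).
\]
One calls $\mu$ \emph{stable} if $\z_\mu(H)-\z_\mu(K)\le\int_0^1\max(H_t-K_t)\,dt$ for all $H,K$. In this case $\z_\mu$ restricts on $C^\infty(W)$ to a symplectic quasi-state with the PB-inequality \cite{EPZ07}. The \emph{Calabi property} says that $\z_\mu(H)=0$ whenever all the $H_t$ are supported in one stably displaceable set.

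\subsubsection{Reduction without a torus action}

We consider two kinds of reduction $\rho:Z\to M$. In both, $Z\subset W$ is compact and $M$ is connected.
\begin{itemize}
\item[(A)] $Z$ is a submanifold, $(M,\bar\w)$ is a symplectic manifold, and $\rho$ is a submersion with $\rho^*\bar\w=\w|_Z$. We do not assume that $Z$ is coisotropic.
\item[(B)] A compact Lie group $G$ acts on an open subset of $W$ with equivariant moment map $\Phi$. The set $Z$ is $\Phi^{-1}(\cO)$ for a coadjoint orbit $\cO$, and $M=Z/G$. We assume neither regularity nor freeness, so $M$ is a stratified symplectic space \cite{SL91}.
\end{itemize}

\begin{theorem}\label{t:main}
Let $\rho:Z\to M$ be a reduction of type \textup{(A)} or \textup{(B)}.

If $\z$ is a symplectic quasi-state on $W$ satisfying the PB-inequality with constant $C$, and $\tau(Z)>0$, then $\z$ naturally induces a symplectic quasi-state $\bar\z$ on $M$. It satisfies the PB-inequality with constant $C/\tau(Z)$, and its quasi-measure is
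\begin{equation}\label{e:tau}
\bar\tau(X)=\tau(\rho^{-1}(X))/\tau(Z).
\end{equation}
If $\z$ is $Ham$-invariant, or has the vanishing property, then the same holds for $\bar\z$.

If $\mu$ is a stable homogeneous quasi-morphism on $\CH(W)$ and $\tau(Z)>0$ for $\z_\mu$, then $\mu$ naturally induces a stable homogeneous quasi-morphism $\bar\mu$ on $\CH(M)$ with $\z_{\bar\mu}=\overline{\z_\mu}$. The Calabi property passes from $\mu$ to $\bar\mu$.
\end{theorem}

The definitions are \eqref{e:barz} and \eqref{e:barmu}, and in the setting of \cite{Bor13} they agree with Borman's. By \eqref{e:tau}, $\rho$ takes superheavy subsets of $Z$ to superheavy sets.

One cannot choose which level of a moment map is superheavy, and that level may be singular. Theorem~\ref{t:main} applies wherever it falls.

\begin{corollary}
Let a compact connected Lie group act on a closed connected symplectic manifold $W$ with moment map $\Phi$. Every Entov--Polterovich quasi-morphism on $\CH(W)$ descends to a stable Calabi quasi-morphism on one of the reduced spaces.
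\end{corollary}
\begin{proof}
Let $P_1,\dots,P_k$ be the pullbacks by $\Phi$ of generators of the invariant polynomials. They Poisson commute, and their joint level sets are the sets $\Phi^{-1}(\cO)$, which are connected. Since $\z(H^2)=\z(H)^2$ by \cite[Corollary 1.10]{MSV24}, $\z$ vanishes on $\sum(P_i-\z(P_i))^2$. So the zero set of this function is superheavy, by \eqref{e:zero} below.
\end{proof}

\subsubsection{The PB-inequality cannot be removed}

The PB-inequality is not among the axioms of a quasi-state, so one would like a reduction theorem that does not assume it. No such theorem holds, even in Borman's original setting.

\begin{theorem}\label{t:counter}
There are a closed symplectic $10$-manifold $W$ with a Hamiltonian $\T^2$-action, a regular level $Z$ on which the action is free, and a $Ham(W)$-invariant symplectic quasi-state $\z$ with the vanishing property, such that:
\begin{itemize}
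\item[(1)] $Z$ contains $\z$-superheavy sets $X_0,\dots,X_m$, and so is itself superheavy;
\item[(2)] there is no symplectic quasi-state on the $6$-manifold $M=Z/\T^2$ for which all the sets $\rho(X_i)$ are superheavy.
\end{itemize}
In particular $\z$ does not satisfy the PB-inequality with any constant.
\end{theorem}

We know of no earlier example of a symplectic quasi-state on a closed manifold that violates the PB-inequality. The next result shows that the dimension of $M$ cannot be lowered by much.

\begin{theorem}\label{t:low}
Let $Z$ be a regular level of a free Hamiltonian torus action defined near $Z$, and let $M=Z/\T^k$. Assume either that $\dim M\le2$, or that $\dim M=4$ and the real Chern classes of $Z\to M$ vanish on all Lagrangian tori in $M$. Let $\z$ be any symplectic quasi-state for which $Z$ is superheavy. Then $\bar\z(F)=\z(H)$, where $H$ is any smooth extension of $F\circ\rho$, is a well defined symplectic quasi-state on $M$.
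\end{theorem}

The condition on Chern classes always holds when $b^+(M)=1$, since Lagrangian tori are then rationally null-homologous. We do not know whether it can be dropped. Theorems~\ref{t:counter} and \ref{t:low} are proved in Section~\ref{s:three}.

\subsection{Notations and Conventions}\label{s:conv}

We write $\norm{\cdot}$ for the uniform norm, in which quasi-states are $1$-Lipschitz. Hamiltonian vector fields are defined by $\w(\sgrad H,\cdot)=-dH$, and circles have period $1$. Thus $\pi|z|^2$ generates the rotation of $\C$ with weight $1$. If $h_t$ is the flow of $H$, then $(H\#K)_t=H_t+K_t\circ h_t^{-1}$ generates the product of the flows.

We will often use the following fact:
\begin{equation}\label{e:zero}
\text{if $H\ge0$ and $\z(H)=0$, then $H^{-1}(0)$ is superheavy.}
\end{equation}
Indeed, if $K\ge\mathbf 1_{H^{-1}(0)}$ and $\e>0$, then $K+\e\ge1-AH$ for large $A$.

In case (B), smooth functions on $M$, and smooth families of them, are the restrictions to $Z$ of smooth $G$-invariant ones. They have Poisson brackets and flows, and $M$ has a connected open dense stratum of finite symplectic volume \cite{SL91,Sja05}. Integrals over $M$ are taken over this stratum. In both cases, $\CH(M)$ is the group of mean zero Hamiltonians under $\#$, modulo smooth homotopies that fix the time-one map.

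\subsection{Earlier work}

The main idea of Theorem~\ref{t:main}, to lift Hamiltonians and cut them off ever closer to $Z$, is Borman's. He uses the torus action to produce cut-off functions that commute with the lifts. In general there are no such functions, and we use the classical logarithmic cut-off, which commutes with them asymptotically. Borman and Zapolsky \cite[Theorem 1.8]{BZ15} proved a reduction theorem for quasi-morphisms on contactomorphism groups that needs no group action. For a smooth, coisotropic, superheavy $Z$, the quasi-morphism half of Theorem~\ref{t:main} is the Hamiltonian analogue of their result.

The quasi-state in Theorem~\ref{t:counter} is a limit of quasi-states coming from quasi-morphisms whose defects tend to infinity. Its construction draws on three sources.
\begin{itemize}
\item The manifold is built from a family of Kummer surfaces, as is Tolman's non-Hamiltonian circle action \cite{Tol17}.
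\item We locate superheavy sets by comparing action and index. Entov and Polterovich \cite{EP09} did this for monotone manifolds. Ours are not monotone, and Proposition~\ref{p:transport} replaces monotonicity by a deformation of the symplectic form.
\item We move infinitely many quasi-states to one manifold by the reduction trick of Abreu--Macarini \cite{AM13} and Borman \cite{Bor13}.
\end{itemize}
Linear coordinates on a $4$-torus with small Poisson bracket were recently used by Dickstein \cite{Dic26}, to show that certain tori carry no quasi-state with both the vanishing property and the PB-inequality.

Theorems~\ref{t:main} and \ref{t:low} use no Floer theory. Theorem~\ref{t:counter} uses the properties of spectral invariants on general closed symplectic manifolds that are listed in Section~\ref{s:floer}.

\section{Proving Theorem~\ref{t:main}}

We treat both halves of the theorem together. Either $\z$ is a quasi-state with the PB-inequality and all Hamiltonians are autonomous, or $\z=\z_\mu$ and Hamiltonians may depend on time. In the second case $D$ denotes the defect of $\mu/\vo(W)$. The letter $a$ denotes a smooth function of time, which is constant in the first case.

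The following lemmas hold for any non-empty closed set $Z\subset W$, and they are proved in Section~\ref{s:lemmas}. A Hamiltonian \emph{preserves} $Z$ if its flow does. A sequence of sets \emph{shrinks to} $Z$ if it is eventually contained in each neighborhood of $Z$.

\begin{lemma}\label{l:cut}
There are smooth functions $\chi_j:W\to[0,1]$, equal to $1$ near $Z$ and with supports shrinking to $Z$, such that $\norm{\{H,\chi_j\}}\to0$ for every $H$ preserving $Z$.
\end{lemma}

\begin{lemma}\label{l:add}
If the $B_j$ are autonomous and $\norm{\{H_j,B_j\}}\to0$, then
\[
\z(H_j+aB_j)-\z(H_j)-\z(B_j)\int_0^1a\,dt\to0.
\]
\end{lemma}

Let $H$ preserve $Z$. A \emph{localizing sequence} for $H$ is a uniformly bounded sequence of Hamiltonians $H_j$ that preserve $Z$, agree with $H$ on $Z$, and have supports shrinking to $Z$. An example is $\chi_jH$.

\begin{lemma}\label{l:loc}
The limit $\z_Z(H)=\lim\z(H_j)$ exists for every localizing sequence, and it depends only on $H|_Z$. We have $\z_Z(1)=\tau(Z)$. If $H,K$ preserve $Z$ and $H\le K+a$ on $Z$, then
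\begin{equation}\label{e:mono}
\z_Z(H)\le\z_Z(K)+\tau(Z)\int_0^1a\,dt.
\end{equation}
If $Z$ is superheavy, then $\z_Z(H)=\z(H)$.
\end{lemma}

Now let $\rho:Z\to M$ be a reduction. A \emph{lift} of a Hamiltonian $F$ on $M$ is a Hamiltonian $H$ on $W$ with $H|_Z=F\circ\rho$. In case (A) we require $\sgrad H$ to be tangent to $Z$, and in case (B) we require $H$ to be $G$-invariant near $Z$. The flow of a lift preserves $Z$ and covers the flow of $F$. Hence sums, brackets and $\#$-products of lifts are lifts of the corresponding sums, brackets and products.

Lifts exist, smoothly in any parameters. In case (B) this is the definition of smoothness. In case (A), choose a complement of $TZ\cap TZ^\w$ in $TZ^\w$, and a tubular projection $\pi$ onto $Z$ whose differential kills this complement. Then $d(F\circ\rho\circ\pi)$ vanishes on $TZ^\w$, so a cut-off of $F\circ\rho\circ\pi$ is a lift.

We define
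\begin{equation}\label{e:barz}
\bar\z(F)=\z_Z(H)/\tau(Z),\qquad\text{where $H$ is any lift of $F$.}
\end{equation}
Below, $H$ and $K$ are lifts of $F$ and $G$.

\subsection{Theorem~\ref{t:main} for symplectic quasi-states}

\begin{proof}[Proof that $\bar\z$ is a symplectic quasi-state]
Lemma~\ref{l:loc} gives normalization and monotonicity, and homogeneity passes to the limit. By Lemma~\ref{l:cut},
\[
\{\chi_jH,\chi_jK\}=\chi_j^2\{H,K\}+o(1)
\]
uniformly, so the norm of this bracket tends to $\norm{\{F,G\}}$. Applying the PB-inequality to $\chi_jH$ and $\chi_jK$ and taking the limit gives the PB-inequality for $\bar\z$, with constant $C/\tau(Z)$. In particular $\bar\z$ is additive on commuting functions.
\end{proof}

\begin{proof}[Proof of the other properties of $\bar\z$]
Let $X\subset M$ be closed, $X'=\rho^{-1}(X)$, and $\e>0$. If $F\ge\mathbf 1_X$, then $\chi_jH+\e\ge\mathbf 1_{X'}$ for large $j$. Hence $\tau(Z)\bar\tau(X)\ge\tau(X')$. Conversely, let $B\ge\mathbf 1_{X'}$. Choose $F:M\to[0,1]$ equal to $1$ on $X$ and to $0$ on the disjoint compact set $\rho(Z\cap\{B\le1-\e\})$. Then $\chi_jH\le B+2\e$ for large $j$. This gives the opposite inequality and proves \eqref{e:tau}.

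Let $g\in Ham(M)$, and let $\tilde g$ be the time-one map of a lift of a Hamiltonian generating $g$. Then $H\circ\tilde g$ lifts $F\circ g$ and has $(\chi_jH)\circ\tilde g$ as a localizing sequence. So $Ham$-invariance descends.

Suppose that $X$ is stably displaceable. Lift a compactly supported Hamiltonian on $M\times T^*S^1$ that displaces $X\times S^1$, treating $T^*S^1$ as a parameter. The lifted flow covers the original one, so $X'$ and a neighborhood of $X'$ are stably displaceable. If $\z$ has the vanishing property, then $\bar\tau(X)=0$ by \eqref{e:tau}. For $F$ supported in $X$, monotonicity gives
\begin{equation}\label{e:van}
\abs{\bar\z(F)}\le\norm F\,\bar\tau(X)=0.\qedhere
\end{equation}
\end{proof}

\subsection{Theorem~\ref{t:main} for stable quasi-morphisms}

For $F$ of mean zero we set
\begin{equation}\label{e:barmu}
\bar\mu(\phi_F)=-\vo(M)\,\bar\z(F).
\end{equation}

\begin{proof}[Proof that $\bar\mu$ is a stable homogeneous quasi-morphism]
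The sequence $(\chi_jH)\#(\chi_jK)$ is localizing for $H\#K$, and the same holds for inverses and powers. Therefore $\bar\z$ is a homogeneous quasi-morphism on the group of Hamiltonians on $M$, with defect at most $D/\tau(Z)$.

We check homotopy invariance. Let $F^s$, $s\in[0,1]$, be a smooth family of mean zero Hamiltonians with the same time-one map. Let $H^s$ be a family of lifts, and let $h^s_{j,t}$ be the flow of $\chi_jH^s$. The path $s\mapsto h^s_{j,1}(h^0_{j,1})^{-1}$ preserves $Z$ and is generated by
\[
R_{j,s}=\int_0^1(\chi_j\,\d_sH^s_t)\circ h^s_{j,t}\circ(h^s_{j,1})^{-1}\,dt.
\]
The Hamiltonians $\chi_jH^1$ and $R_j\#(\chi_jH^0)$ define the same element of $\CH(W)$ and have the same total integral. So $\z$ takes the same value on them.

On $Z$, the function $R_{j,s}$ is the pullback of the function given by the same formula on $M$. That function has mean zero and generates a constant path, so it vanishes. Moreover $R_j$ is uniformly bounded and supported in $\supp\chi_j$. Thus $R_j$ is a localizing sequence for $0$, and $\z(R_j)\to0$. It follows that
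\[
\abs{\bar\z(F^1)-\bar\z(F^0)}\le D/\tau(Z).
\]
Applying this to the families $(F^s)^{\#k}$ and letting $k\to\infty$ gives $\bar\z(F^1)=\bar\z(F^0)$. So \eqref{e:barmu} is well defined.

By \eqref{e:mono}, $\bar\z(F+a)=\bar\z(F)+\int a\,dt$, and hence $\z_{\bar\mu}=\bar\z$. Stability is now \eqref{e:mono}. The Calabi property descends because \eqref{e:van} also holds for time-dependent $F$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{l:cut}, \ref{l:add}, and \ref{l:loc}}\label{s:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
Let $d$ be the Riemannian distance to $Z$. Let $u_j$ equal $1$ where $d\le e^{-2j}$, equal $0$ where $d\ge e^{-j}$, and equal $-1-\frac1j\log d$ in between. This function is $e^{2j}$-Lipschitz.

The flow of $H$ from time $t$ to time $t'$ preserves $Z$ and is bi-Lipschitz with constant $e^{L|t-t'|}$, for some $L=L(H)$. So it changes $\log d$ by at most $L|t-t'|$. Hence $\abs{du_j(\sgrad H_t)}\le L/j$ wherever $u_j$ is differentiable.

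To smooth $u_j$, take a smooth family of diffeomorphisms $g_v$ of $W$, for $v$ near $0\in\R^k$, such that $g_0$ is the identity and each map $v\mapsto g_v(x)$ is a submersion. Let $\chi_j$ be the average of $u_j\circ g_v$ against a smooth probability density supported in $|v|\le e^{-3j}$. For large $j$ it is smooth and equals $1$ near $Z$, and the supports shrink to $Z$. Since $(g_v)_*\sgrad H_t=\sgrad H_t+O(|v|)$, we get $\norm{\{H,\chi_j\}}\le L/j+O(e^{-j})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:add}]
For a quasi-state this is the PB-inequality. For $\z_\mu$ we argue as in \cite{EPZ07}. Drop the index $j$, extend $H$ and $a$ periodically in time, and let $b_t$ be the flow of $aB$. On the interval $[0,k]$, the Hamiltonians $aB+H_t$ and $aB+H_t\circ b_t^{-1}$ generate $\phi_{H+aB}^k$ and $\phi_{aB}^k\phi_H^k$. At time $t$ they differ by at most $t\norm a\norm{\{H,B\}}$. Stability and homogeneity give
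\begin{equation}\label{e:EPZ}
\abs{\z(H+aB)-\z(H)-\z(B)\int_0^1a\,dt}\le\frac Dk+\frac k2\norm a\norm{\{H,B\}}.
\end{equation}
Now let $j\to\infty$, and then $k\to\infty$.
\end{proof}

For autonomous $H$, rescaling $H$ and $B$ in \eqref{e:EPZ} gives the PB-inequality with constant $\sqrt{2D}$.

\begin{proof}[Proof of Lemma~\ref{l:loc}]
If $B\ge\mathbf 1_Z$ and $\e>0$, then $\chi_j\le B+\e$ for large $j$. Hence $\z(\chi_j)\to\tau(Z)$.

Let $\chi:W\to[0,1]$ equal $1$ near $Z$, and let $H$ preserve $Z$ and satisfy $|H|\le A\chi$. For large $j$ we have $\chi=1$ near $\supp\chi_j$, and so
\[
\abs{H-\chi_jH}\le A(\chi-\chi_j),\qquad\{\chi_jH,\chi-\chi_j\}=-\chi_j\{H,\chi_j\}\to0.
\]
Also $\z(\chi-\chi_j)=\z(\chi)-\z(\chi_j)$, because $\chi$ and $\chi_j$ commute. Monotonicity and Lemma~\ref{l:add} now give
\[
\limsup_j\abs{\z(H)-\z(\chi_jH)}\le A(\z(\chi)-\tau(Z)).
\]
Suppose that $K$ satisfies the same hypotheses and $K=H$ on $Z$. Then $\norm{\chi_j(H-K)}\to0$, so
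\begin{equation}\label{e:key}
\abs{\z(H)-\z(K)}\le2A(\z(\chi)-\tau(Z)).
\end{equation}
For each $\chi$, this applies to any two sufficiently late terms of localizing sequences with the same restriction to $Z$, with $A$ independent of $\chi$. The right side can be made arbitrarily small. So the limit exists and depends only on $H|_Z$.

If $\tau(Z)=1$, then \eqref{e:key} with $\chi=1$ gives $\z_Z(H)=\z(H)$. Finally, if $H\le K+a$ on $Z$, then $\chi_jH\le\chi_jK+a\chi_j+o(1)$, and \eqref{e:mono} follows from Lemmas~\ref{l:cut} and \ref{l:add}.
\end{proof}

\section{Proving Theorem~\ref{t:counter} and Theorem~\ref{t:low}}\label{s:three}

Here is the plan for Theorem~\ref{t:counter}. We build a torus action whose reduced spaces fiber over the orbifold $\T^2/\pm1$. The fibers have symplectic area proportional to a moment map coordinate $r$. At $r=0$ all functions on the base commute. At $r>0$ the preimages of small discs away from the four cone points are displaceable.

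For small $r>0$ we find a quasi-state at level $r$ that lives at a fixed distance from the cone points. It then vanishes on every member of a fixed partition of unity on the base. So does the limit as $r\to0$, although the members of the partition commute at level $0$. The main work is to locate these quasi-states.

\subsection{Following superheavy sets along a deformation}\label{s:floer}

Let $\w_s$ be a smooth family of symplectic forms on a closed connected manifold $V$, with
\begin{equation}\label{e:class}
[\w_s]=\fa+s\,c_1(V)\in H^2(V;\R).
\end{equation}
Assume that some spherical class has $c_1=1$ and $\fa=0$. Let $\K$ be the Novikov field of series $\sum k_\gamma T^\gamma$, with $k_\gamma\in\C$ and exponents $\gamma\in\fa(\pi_2(V))$ tending to $+\infty$. The graded Novikov ring of $\w_s$ is then $\K[q^{\pm1}]$, where $\deg q=2$ and a class $A$ corresponds to $T^{\fa(A)}q^{c_1(A)}$.

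Gromov--Witten invariants are deformation invariant, so the ring $QH^*=H^*(V;\K)[q^{\pm1}]$ does not depend on $s$. Only its valuation does, through $\val_s(T^\gamma q^k)=\gamma+ks$.

Let $c_s(b,H)$ be the spectral invariant of a non-zero homogeneous class $b$. The action of a capped orbit $(x,w)$ is $\int H_t(x(t))\,dt-\int_w\w_s$. We use the following known facts.
\begin{itemize}
\item[(F1)] \cite{Oh05,Ush11} The function $c_s(b,\cdot)$ is $1$-Lipschitz, and $c_s(b,0)=-\val_sb$. For scalars $\kappa$ we have $c_s(\kappa b,H)=c_s(b,H)-\val_s\kappa$. Also
\[
c_s(b+b',H)\le\max(c_s(b,H),c_s(b',H)),\qquad c_s(b*b',H\#K)\le c_s(b,H)+c_s(b',K).
\]
\item[(F2)] \cite{Ush08} If $H$ is non-degenerate, then $c_s(b,H)$ is the action of a capped orbit whose cohomological degree is $\deg b$.
\item[(F3)] \cite{EP03,Ush10} Put $\bar H_t=-H_{1-t}$. Then $c_s(b,H)=-\inf c_s(b',\bar H)$, where $b'$ runs over the classes of complementary degree for which $\int_Vb*b'$ has non-zero constant term.
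\item[(F4)] \cite[Corollary 1.10]{Zha19} If $b$ is a finite sum, then $s\mapsto c_s(b,H)$ is upper semicontinuous. Zhang states this for non-degenerate $H$ and for a polytope of forms whose classes fill a neighborhood. Moser's argument and (F1) give the version used here.
\item[(F5)] \cite[Theorems 1.7 and 5.1]{EP09}, \cite[Section 2.3]{Bor13} Suppose that idempotents $e_1,e_2$ span one-dimensional summands of $QH^0$ for two closed manifolds, one of which has no odd cohomology. Then $e_1\otimes e_2$ defines a stable Calabi quasi-morphism on the product, and products of superheavy sets are superheavy for it.
\end{itemize}
Our manifolds are not semi-positive, so Floer theory is understood with virtual fundamental cycles. The paper \cite{EP09} is written under a semi-positivity convention. We use (F5) without it, as is done in \cite[Section 3]{Bor13}. The underlying K\"unneth isomorphism is also used in this generality in \cite{Ush13}.

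\begin{lemma}\label{l:cont}
The function $s\mapsto c_s(b,H)$ is continuous.
\end{lemma}
\begin{proof}
On a compact interval of parameters, write $b=b'+b''$ with $b'$ a finite sum and $\val_sb''>\val_sb+2\norm H$. By (F1), $c_s(b,H)=c_s(b',H)$. So (F4) holds for every homogeneous class. Then (F3) expresses $c_s(b,H)$ as a supremum of lower semicontinuous functions of $s$.
\end{proof}

Consider a circle action on an open subset of $V$ that is independent of $s$ and is generated by $P_s$ with respect to $\w_s$. Call $P_s$ \emph{balanced} if each component of the open set contains a fixed point at which $\d_sP_s$ is minus the sum of the weights. For a non-zero idempotent $e\in QH^0$, put $\z_s(H)=\lim_kc_s(e,kH)/k$.

\begin{proposition}\label{p:transport}
Let $P_s=(P^1_s,P^2_s,P^3_s)$ be commuting balanced Hamiltonians, the first two defined on $V$ and the third on an invariant open set $U$. Let $h:\R^3\to\R$ be smooth, and suppose that $H_s=h(P_s)$ is supported in a fixed compact subset of $U$. Then $\z_s(H_s)$ is independent of $s$.
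\end{proposition}

\begin{proof}
For a family of Hamiltonians $G_s$ and a capped $1$-periodic orbit $(x,w)$ of $G_s$, put
\[
\delta(x)=\int_0^1(\d_sG_s)(x(t),t)\,dt-\int_w\d_s\w_s+m(x,w).
\]
Here $m$ is half the mean index, normalized so that a full positive turn of $\C$ has $m=1$. By \eqref{e:class}, $\delta(x)$ does not depend on $w$. In this proof, $O(1)$ denotes a quantity bounded in terms of $\dim V$ alone.

\emph{Step 1: if $G_s=kH_s$, then $\delta(x)=O(1)$ for every orbit.} Off the support of the family, $\delta=0$. Any other orbit is $x(t)=\exp(t\xi)x_0$, where $\xi=k\,dh(P_s(x_0))\in\R^3$.

Choose a compatible almost complex structure, and a unitary connection on $\det TV$ with Chern form $\gamma$. Choose a $1$-form $\beta$ with $\d_s\w_s=\gamma+d\beta$. By averaging, we can take all three to be $\T^2$-invariant on $V$ and, after shrinking $U$ slightly, $\T^3$-invariant on $U$.

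Let $X_i$ generate the $i$-th circle, and let $2\pi\nu_i$ be the speed at which this circle rotates $\det TV$ relative to parallel transport. Then $d\nu_i=\iota_{X_i}\gamma$, and at a fixed point $\nu_i$ is the sum of the weights. Since $d\,\d_sP^i_s=-\iota_{X_i}\d_s\w_s$, the function $\d_sP^i_s+\nu_i-\beta(X_i)$ is locally constant. It vanishes because $P^i_s$ is balanced.

The linearized flow along $x$ is $d\exp(t\xi)\circ(1+t\mathcal N)$, where $\mathcal N=k\sum h_{ij}\,X_i\otimes dP^j_s$ has square zero. The first factor is unitary and the second has mean index zero. The mean index is a quasi-morphism on paths of symplectic matrices, so
\[
m(x,w)=\int_w\gamma+\ip{\xi,\nu(x_0)}+O(1).
\]
By Stokes' theorem,
\[
\delta(x)=\sum_i\xi_i\big(\d_sP^i_s+\nu_i-\beta(X_i)\big)(x_0)+O(1)=O(1).
\]

\emph{Step 2: $c_s(e,kH_s)$ is Lipschitz in $s$, uniformly in $k$.} Fix $k$ and a compact interval of parameters. Take a generic time-dependent family $G_s$ that is $C^\infty$-close to $kH_s$, so that $G_s$ is non-degenerate for all but finitely many $s$. Its orbits are close to orbits of the unperturbed family, so they still satisfy $\delta=O(1)$.

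Near a non-degenerate parameter, the capped orbits of degree zero form countably many smooth branches. Along a branch, the derivative of the action is $\delta(x)-m(x,w)$. This is $O(1)$, because the degree bounds $m$. By (F2) and Lemma~\ref{l:cont}, $f(s)=c_s(e,G_s)$ is continuous, and its graph is covered there by countably many graphs of $C_0$-Lipschitz functions, with $C_0=O(1)$.

Such an $f$ is $C_0$-Lipschitz. Indeed, partition $[s_0,s_1]$ into Borel sets on each of which $f$ agrees with one of these functions. This shows that the interval $f([s_0,s_1])$ has length at most $C_0(s_1-s_0)$. By continuity the bound extends across the degenerate parameters. Letting $G_s\to kH_s$ gives
\[
\abs{c_{s_1}(e,kH_{s_1})-c_{s_0}(e,kH_{s_0})}\le C_0\abs{s_1-s_0}.
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{A family of Kummer surfaces}\label{s:model}

Let $N=10^4$, and let $x=(p_1,p_2,u_1,u_2)$ be coordinates on $\T^4=\R^4/\Z^4$. Put
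\begin{gather*}
\sigma_0=dp_1\wedge du_1+dp_2\wedge du_2,\\
\sigma_1=N(dp_1\wedge du_2-dp_2\wedge du_1),\qquad\sigma_2=N(du_1\wedge du_2-dp_1\wedge dp_2).
\end{gather*}
These forms are self-dual and mutually orthogonal. So for $y\in\R^2$ the form $\Omega_y=\sigma_0+y_1\sigma_1+y_2\sigma_2$ is $\lambda=(1+N^2|y|^2)^{1/2}$ times a K\"ahler form of the flat metric.

Let $\mathcal P\to\T^4$ be a principal $\T^2$-bundle with a connection $\alpha$ such that $d\alpha=(\sigma_1,\sigma_2)$. The form $\sigma_0+d\ip{y,\alpha}$ on $\mathcal P\times\R^2$ is symplectic. The $\T^2$-action has proper moment map $y$ and reduced spaces $(\T^4,\Omega_y)$. In particular
\begin{equation}\label{e:bracket}
\{p_1,p_2\}=\pm Ny_2/\lambda^2.
\end{equation}
Since $N$ is even, we can take $(\mathcal P,\alpha)$ to be the square of a bundle with connection to which $x\mapsto-x$ lifts as an involution. The induced involution of $\mathcal P$ is trivial over the sixteen fixed points $x_i$. Compose it with $(\frac12,0)\in\T^2$. The result is a free symplectic involution $\iota$, and we put $\V'=(\mathcal P\times\R^2)/\iota$.

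\emph{Charts.} Pull back to the universal cover of $\T^4$, with origin at $x_i$. In the radial gauge, with fiber coordinate $\theta\in\T^2$, the symplectic form is $d\big(\frac12\Omega_y(x,dx)+\ip{y,d\theta}\big)$. Let $L_y:(\R^4,\Omega_y)\to\C^2$ be any smooth family of linear symplectomorphisms, and put $z=L_yx$. Then
\[
\tfrac12\w_{std}(z,dz)=\tfrac12\Omega_y(x,dx)+\ip{Q,dy}
\]
with $Q$ quadratic in $x$. In the coordinates $(z,y,\vartheta=\theta+Q)$ we therefore have
\begin{equation}\label{e:chart}
\w=\w_{std}+\sum dy_k\wedge d\vartheta_k,\qquad\iota(z,y,\vartheta)=\big(-z,\,y,\,\vartheta+(\tfrac12,0)\big).
\end{equation}
We fix a conformal family $L_y$, so that $|z|^2=\lambda|x-x_i|^2$.

\emph{Resolution.} Near each $x_i$, the functions
\[
\tfrac12(\pi|z|^2-y_1)\qquad\text{and}\qquad\tfrac12(\pi|z|^2+y_1+1)
\]
generate free circle actions on $\V'$. The sets where they are non-positive are disjoint. They lie in $|x-x_i|<\frac1{100}$, since $\lambda>N|y_1|$. Let $\V$ be obtained from $\V'$ by the $32$ symplectic cuts \cite{Ler95} that remove the sets where these functions are negative. It is a symplectic $8$-manifold with a $\T^2$-action and proper moment map $y$.

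By \eqref{e:chart}, near each new divisor $\V$ is modeled on $\C^3\times T^*S^1$. The divisor is $\{z_0=0\}$, the second circle rotates $T^*S^1$, and
\begin{equation}\label{e:weights}
\pi(|z_1|^2+|z_2|^2-2|z_0|^2)\quad\text{equals $y_1$ or $-y_1-1$, respectively.}
\end{equation}
It follows that
\begin{equation}\label{e:stab}
\text{all stabilizers lie in the first circle, and they are trivial unless $-1\le y_1\le0$.}
\end{equation}

The real equivariant first Chern class of $\V$ vanishes. Indeed, $\alpha$ and $L_y$ give an invariant trivialization of the tangent bundle of $\mathcal P\times\R^2$, in which $\iota$ has determinant $1$. So the class is a linear combination of the equivariant classes of the $32$ divisors. Restrict to the origin of a chart \eqref{e:weights}. The weights there sum to zero while the weight normal to the divisor is non-zero, so each coefficient vanishes.

\emph{Compactification.} Fix $r>0$. For $s>0$, let $(V_s,\w_s)$ be the symplectic cut of $\V$ along the Delzant triangle
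\[
\Delta_s=\{y\mid y_2\ge r-s,\ \ y_1+y_2\le r+s,\ \ y_1\ge-2-s\}.
\]
By \eqref{e:stab}, the $V_s$ form a smooth family of closed manifolds. Since the equivariant Chern class of $\V$ vanishes, $c_1(V_s)$ is dual to the sum of the three divisors over $\d\Delta_s$. By the Duistermaat--Heckman formula, so is $\d_s[\w_s]$. Thus \eqref{e:class} holds. The functions $y_1,y_2$ are balanced, because each vertex of $\Delta_s$ moves with velocity minus the sum of the primitive edge vectors at that vertex.

We also need a spherical class with $c_1=1$ and $\fa=0$. Over $y_2=r$, the $z_1$-axis of a chart \eqref{e:weights} of the second kind closes up to a sphere $A_1$ with area $1+s$ and $c_1=1$. The $z_0$-axis closes up to a sphere $A_0$ with area $\frac12$ and $c_1=0$. The class $A_1-2A_0$ is as required, so Section~\ref{s:floer} applies.

\emph{Small $s$.} Near the vertex $(2s,r-s)$, the cut of \eqref{e:chart} along $\Delta_s$ is $\C^4/\pm1$, with coordinates $(z,\hat z)$ and $y_1=2s-\pi|\hat z|^2$. The resolution removes the ball $\pi|z|^2+\pi|\hat z|^2<2s$. So $V_s$ contains sixteen divisors $E_i\cong\CP^3$ with normal bundle $\cO(-2)$, whose lines have area $2s$ and $c_1=2$. As $s\to0$, the manifolds $V_s$ converge, smoothly away from the $E_i$, to an orbifold with sixteen singular points. These points lie at $z=0$, $y=(0,r)$.

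\begin{lemma}\label{l:idem}
There is an idempotent $e\in QH^0$ with $e*QH^0=\K e$, such that $\z_s$ is a symplectic quasi-state with the vanishing property and with PB-constant $O(\sqrt s)$.
\end{lemma}

\begin{proof}
Let $A\ne0$ have a non-zero Gromov--Witten invariant. Then $\fa(A)+sc_1(A)>0$ for all $s>0$, so $\fa(A)\ge0$. Writing $\K_0\subset\K$ for the valuation ring, it follows that
\[
\mathcal R=\bigoplus_{d=0}^4q^{-d}H^{2d}(V;\K_0)
\]
is a subring of $QH^0$. Modulo the maximal ideal of $\K_0$, only classes with $\fa(A)=0$ contribute to the product.

Such a class has area $sc_1(A)$, which tends to $0$ with $s$. Choose compatible almost complex structures that are standard on fixed neighborhoods of the $E_i$ and converge elsewhere as $s\to0$. By the monotonicity lemma, for small $s$ every stable map in class $A$ lies in one of these neighborhoods. It then lies in the zero section $E_i$ of $\cO(-2)$.

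Let $E$ be the class dual to $E_1$, and set $q=1$. By the last paragraph, multiplication by $E$ in the residue algebra takes values in the span of the cup powers $E,E^2,E^3,E^4$. The lines in $E_1$ form the Grassmannian $Gr(2,4)$. The obstruction bundle, with fibers $H^1(\CP^1,\cO(-2))$, is the determinant of the tautological bundle. It has degree $-1$ on the pencil of lines that meet a given point and a given line. So the line class has invariant $\ip{E,E^2,E^3}=-(-2)^6=-64$. Since $\int E^4=-8$, a count of degrees gives
\[
E*E=E^2,\qquad E*E^2=E^3+8E,\qquad E*E^3=E^4+8E^2.
\]
Also $E*E^4=0$, because a point can be chosen off $E_1$. Hence multiplication by $E$ has characteristic polynomial $t^k(t^2-16)$ on the residue algebra, for some $k$.

By Hensel's lemma, the characteristic polynomial of $q^{-1}E$ on $\mathcal R$ factors over $\K_0$ as $(t-t_0)g(t)$, with $g(t_0)$ a unit. Then $e=g(q^{-1}E)/g(t_0)$ is an idempotent with $e*QH^0=\K e$. It lies in $\mathcal R$, so $\val_se\ge-4s$.

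We now follow the constants through the argument of \cite{EP03}. Let $b\in QH^8$ be such that $\int e*b$ has non-zero constant term, and write $e*b=\kappa e$. Then $\val_s(\kappa\int e)\le0$, so $\val_s\kappa\le4s$. By (F1),
\[
c_s(e,\bar H)-4s\le c_s(e*b,\bar H)\le c_s(b,\bar H)+4s.
\]
By (F3), $c_s(e,H)+c_s(e,\bar H)\le8s$. So the homogenization of $c_s(e,\cdot)$ has defect at most $16s$, and \eqref{e:EPZ} gives the PB-constant. The vanishing property holds for all spectral quasi-states \cite{EP06,Bor12}.
\end{proof}

Write $|p|$ for the distance from $p=(p_1,p_2)\in\T^2$ to the four fixed points of $p\mapsto-p$. Put
\[
s(r)=\frac{\pi(1+N^2r^2)}{100\,Nr},
\]
and note that $s(r)\to\infty$ as $r\to0$.

\begin{proposition}\label{p:locate}
The set $\{y=(0,r),\ |p|=\frac1{10}\}\subset V_{s(r)}$ is superheavy for $\z_{s(r)}$.
\end{proposition}

\begin{proof}
On the subset $\{y_2>0,\ |p|<\frac15\}$ of $\V'$, consider
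\[
I=\frac{\pi\lambda^2}{Ny_2}\,|p|^2.
\]
By \eqref{e:bracket}, $I=\pi|z_1|^2$ in the chart \eqref{e:chart} defined by a suitable non-conformal family $L'_y$. So $I$ generates a circle action commuting with $\T^2$. It fixes the set $|p|=0$, where its weights sum to $1$.

We modify $I$ so that it survives the resolution. For $y$ in a small disc $O$ around $(0,r)$, join the identity to $L_y(L'_y)^{-1}$ by a linear symplectic isotopy. Cut off its quadratic Hamiltonians by an even function supported in $|x-x_i|<\frac1{100}$, and compose $I$ with the resulting time-one map, for each $i$. These maps commute with $\T^2$ and $\iota$, and they preserve $y$. The new $I$ is unchanged where $|p|\ge\frac1{100}$, and it equals $\pi|z_1|^2$ near $z=0$ in the conformal charts.

Shrink $O$ so that, over $O$, the removed sets lie well inside these neighborhoods of $z=0$. Then $I$ and its circle action descend to
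\[
U=\{y\in O,\ |p|<\tfrac15\}\subset V_s.
\]
Each of the four components of $U$ contains fixed points at which $I=0$ and the weights sum to $1$. Hence $I-s$ is balanced.

Let $h:\R^3\to[0,1]$ equal $1$ near $0$ and have small support. Put
\[
H_s=h(y_1,\,y_2-r,\,I-s),\qquad0<s\le s(r).
\]
On the level $y=(0,r)$, the equation $I=s(r)$ says that $|p|=\frac1{10}$. So $H_s$ is compactly supported in $U$. Locally in $s$ we can identify the $V_s$ with a fixed manifold, equivariantly for $\T^2$ and, on a slightly smaller $U$, for $\T^3$. Proposition~\ref{p:transport} shows that $\z_s(H_s)$ is constant on $(0,s(r)]$.

To find the constant, let $s\to0$. Then $1-H_s$ vanishes on a fixed neighborhood of the sixteen limiting singular points. So it is a sum of a bounded number of functions with displaceable supports and bounded $C^1$-norms. By Lemma~\ref{l:idem}, $\z_s(1-H_s)=O(\sqrt s)$. Therefore $\z_{s(r)}(H_{s(r)})=1$. Since the support of $h$ is arbitrarily small, the set in the statement has quasi-measure $1$.
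\end{proof}

\subsection{Passing to the limit to prove Theorem~\ref{t:counter}}

Let $Y$ be the toric $4$-manifold whose moment polygon is
\[
\{(v_1,v_2)\mid v_1\ge0,\ \ 0\le v_2\le\tfrac13,\ \ \tfrac16\le v_1+v_2\le1\},
\]
and let $\Phi=(v_1-\frac14,\,v_2-\frac16)$ be its translated moment map. The proof of \cite[Theorem 1.2]{Bor13}, with $n=2$ and $\alpha=\frac16$, provides the following for each $|r|<\frac1{12}$:
\begin{itemize}
\item a toric Fano manifold $Y_r$, with an idempotent spanning a one-dimensional summand of $QH^0$;
\item a torus $L_r\subset Y_r$ that is superheavy for this idempotent;
\item a smooth reduction $Z_r\to Y$ of $Y_r$, with $L_r\subset Z_r$, that maps $L_r$ onto $\Phi^{-1}(r,0)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\emph{The manifold.} Let $S^2$ have area $4$ and moment map $\eta:S^2\to[-2,2]$. Define $W$ as a reduction of $\V\times S^2\times Y$:
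\[
W=\{y_1=\eta,\ y_2=\Phi_1\}/\T^2.
\]
The action on this level is free by \eqref{e:stab}, since the poles of $S^2$ lie over $y_1=\pm2$. So $W$ is a closed symplectic $10$-manifold, and it does not depend on $r$. The map $\Phi$ descends to the moment map of a $\T^2$-action on $W$. This action is free on $Z=\Phi^{-1}(0)$, by \eqref{e:stab} and because $0$ is interior to $\Phi(Y)$.

\emph{The partition of unity.} Fix a partition of unity $f_0,\dots,f_m$ on $\T^2$ by even functions of $p$. We take $f_0$ to be supported in $\{|p|<\frac1{10}\}$ and equal to $1$ on $\{|p|\le\frac1{25}\}$. For $i\ge1$ we take $f_i$ to be supported in $D_i\cup(-D_i)$, where $D_i$ is a disc of radius $10^{-3}$ in $\{|p|>\frac1{30}\}$.

These functions are $\T^2$-invariant and constant near the resolution. So they define smooth functions on $\V$, $V_s$, $W$ and $M=Z/\T^2$. On $Z$ we have $y_2=0$, so by \eqref{e:bracket} they Poisson commute on $M$.

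\emph{Quasi-states at the levels $r>0$.} We claim that each set
\[
K_i=\{y=(0,r),\ f_i=0\}\subset V_{s(r)}
\]
is superheavy for $\z_{s(r)}$. For $i=0$ this follows from Proposition~\ref{p:locate}. For $i\ge1$, choose an even function $g(p)$, vanishing on $\{|p|\le\frac1{50}\}$, whose flow on $\T^2$ displaces $\supp f_i$. By \eqref{e:bracket}, on the level $y=(0,r)$ the flow of $g$ in $V_{s(r)}$ covers this flow, up to a non-zero change of speed. So $\{y=(0,r)\}\cap\supp f_i$ has a displaceable neighborhood.

The functions $y_1,y_2,f_i$ commute, and the level $y=(0,r)$ is superheavy. Quasi-linearity and the vanishing property therefore give $\z_{s(r)}(f_i+|y-(0,r)|^2)=0$. The claim follows from \eqref{e:zero}.

For small $r$, the interior of $\Delta_{s(r)}$ contains $[-2,2]\times\Phi_1(Y)$, and over this interior $V_{s(r)}$ coincides with $\V$. So $W$ is a reduction of type (A) of $V_{s(r)}\times S^2\times Y_r$, along the submanifold
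\[
\{y_1=\eta,\ y_2=\Phi_1\}\subset V_{s(r)}\times S^2\times Z_r.
\]
This submanifold contains the sets $K_i\times\{\eta=0\}\times L_r$. By (F5) they are superheavy for a stable Calabi quasi-morphism on the product. Theorem~\ref{t:main} gives a $Ham(W)$-invariant symplectic quasi-state $\z^r$ on $W$, with the vanishing property, for which each set $\{\Phi=(r,0),\ f_i=0\}$ is superheavy. Hence
\[
\z^r(f_i+|\Phi|^2)=r^2\qquad\text{for }i=0,\dots,m.
\]

\emph{The limit.} The $\z^r$ are $1$-Lipschitz functionals on a separable normed space, so they converge pointwise along some sequence $r\to0$. The limit $\z$ is a $Ham(W)$-invariant symplectic quasi-state with the vanishing property, and $\z(f_i+|\Phi|^2)=0$. By \eqref{e:zero}, the sets $X_i=Z\cap\{f_i=0\}$ are superheavy. This proves (1).

Suppose that all the sets $\rho(X_i)$ were superheavy for a symplectic quasi-state $\z'$ on $M$. Then $\z'(f_i)=0$ for every $i$. The $f_i$ commute on $M$, so
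\[
1=\z'\Big(\sum f_i\Big)=\sum\z'(f_i)=0.
\]
This contradiction proves (2). By Theorem~\ref{t:main}, $\z$ cannot satisfy the PB-inequality.
\end{proof}

\subsection{Reduced spaces of dimension at most four}

\begin{proof}[Proof of Theorem~\ref{t:low}]
Let $\alpha$ be any principal connection on $Z\to M$, with curvature $\sigma$. A neighborhood of $Z$ is symplectomorphic to a neighborhood of $Z\times0$ in $(Z\times\R^k,\ \rho^*\bar\w+d\ip{y,\alpha})$. As in \cite{Bor13}, put $\Theta(F)=\theta(y)\,F\circ\rho$, where $\theta$ is a bump function with $\theta(0)=1$. Then
\begin{equation}\label{e:twist}
\{\Theta(F),\Theta(G)\}=\theta(y)^2\,\{F,G\}_{\bar\w+\ip{y,\sigma}}.
\end{equation}

Let $R\ge0$ be a function of $y$ that vanishes only at $0$ and is constant outside a small ball. It extends to $W$, commutes with $\Theta(F)$, and has $\z(R)=0$. If $H$ is any extension of $F\circ\rho$ and $\e>0$, then $|H-\Theta(F)|\le\e+AR$ for large $A$. Hence $\z(H)=\z(\Theta(F))$. So $\bar\z$ is well defined, and we may compute it with any connection. It is normalized, monotone and homogeneous.

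Suppose that $\{F,G\}=0$, and let $\e>0$. By Sard's theorem, some translate of $\e\Z^2$ consists of regular values of $(F,G)$. Its preimage $L$ is empty if $\dim M\le2$, and is a finite disjoint union of Lagrangian tori if $\dim M=4$. By hypothesis, we can choose $\alpha$ so that $\sigma=0$ on a neighborhood $U$ of $L$.

Choose smooth functions $\kappa_1,\kappa_2:\R\to\R$ within $\e$ of the identity, and locally constant outside very short intervals around the coordinates of the lattice points. Then $\kappa_1'(F)\kappa_2'(G)$ is supported in $U$. So $\kappa_1(F)$ and $\kappa_2(G)$ commute for all the forms $\bar\w+\ip{y,\sigma}$. By \eqref{e:twist}, $\bar\z$ is additive on this pair. Hence
\[
\abs{\bar\z(F+G)-\bar\z(F)-\bar\z(G)}\le4\e,
\]
and $\e$ was arbitrary.
\end{proof}

\end{document}
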